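# Exact End Effects and Equal Time Correlations in Open Haldane Gap Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equal time correlations near the end of an integer spin antiferromagnetic chain are studied. Using the boundary bootstrap we find the exact matrix for the reflection of a magnon from the spin $S/2$ end state of the nonlinear sigma model, for every integer $S$. We confirm it by a weak coupling calculation in a magnetic field. This determines the coupling of the end spin to the bulk, which has so far been a fitting parameter. The exchange between the ends of a long chain of length $\ell$ is $2\pi\Delta(S+1)^{-2}e^{-\ell/\xi}$. The boundary scattering length and the one and two magnon terms of the magnetization profile are also obtained in closed form. Without using integrability, and allowing for single ion anisotropy, we show that the uniform magnetization decays as $x^{-1/2}e^{-2x/\xi}$ and relate its amplitude to other observables. This explains the boundary correlations that Sørensen and Affleck found to contradict their free boson theory.

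## I. Introduction

Haldane's prediction [1] of a gap, $\Delta$, in antiferromagnetic chains of integer spin $S$ has recently been given a computer-assisted proof for $S=1$ [2]. An open chain also carries a spin $s=S/2$ at each end [3,4]. The magnetization around this spin has been imaged by NMR and neutron scattering [5], and it mediates an exponentially small exchange between the two ends [6]. We consider a chain of $L$ sites with

$$H=J\sum_i\left[{\bf S}_i\cdot{\bf S}_{i+1}+D(S_i^z)^2\right],\qquad J=1. \tag{1.1}$$

Sørensen and Affleck (SA) [7] calculated the gaps and equal time correlations for $S=1$, at $D=0$ and $0.18$, with the density matrix renormalization group (DMRG). In the bulk their results agreed with the nonlinear sigma (NL$\sigma$) model and with a free boson model. The bulk theory has since been extended to many magnons [8].

SA described an end by a spin $1/2$ coupled to the free bosons with a fitted strength $\lambda$. Here the comparison failed in three places. At a distance $x$ from the end, the uniform part of $\langle S_i^z\rangle$ behaved as $+x^{-1/2}e^{-2x/\xi}$, where $\xi$ is the correlation length, whereas $-x^{-3/2}e^{-2x/\xi}$ was predicted. The connected function $\langle S_1^zS_i^z\rangle_c$ showed the same unexpected power. It also lacked a predicted pure exponential.

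To our knowledge, later work has removed neither the discrepancies nor the free parameter. Lecheminant and Orignac [9] solved the end problem for free Majorana fermions and found a third behavior, with no power of $x$. The end-to-end exchange and the boundary scattering length have been fitted to DMRG data [10–12]. Exact reflection amplitudes of the NL$\sigma$ model are known for boundaries without internal states [13–15]. Solutions of the reflection equation with a boundary spin can be generated by Sklyanin's method [16], and Kattel [17] has recently treated an $O(3)$ vector with a doublet impurity in time-dependent integrable models. The problem is to find the solution that describes the Haldane chain and to extract correlation functions from it.

In this paper we do so for every integer $S$. The main result is the reflection matrix of Eq. (4.10), which leads to the parameter-free predictions (6.1)–(6.4). We also derive relations between end and bulk amplitudes that hold without integrability or isotropy. The derivations are field theoretical, and their assumptions are stated where they enter. All numerical values are published ones or follow from them by elementary arithmetic.

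In Section II we treat the linearly coupled free boson model to all orders in $\lambda$. Section III extends the result to interacting chains. The reflection matrix is derived in Section IV and tested in Section V. Section VI gives the energy gaps and the magnetization profile.

## II. Free Boson Model

We write

$${\bf S}_i\simeq(-1)^{i-1}\sqrt g\,\boldsymbol\phi(x)+{\bf l}(x),\qquad {\bf l}=\frac1v\,\boldsymbol\phi\times\partial_t\boldsymbol\phi,\qquad x=i-1+x_0. \tag{2.1}$$

The offset $x_0$ locates the end, and the two ends are a distance $\ell=L-1+2x_0$ apart. At imaginary frequency $\omega$ the propagator of $\phi^a$ is

$${\cal G}(x,\omega)=\frac{e^{-\kappa|x|}}{2v\kappa},\qquad \kappa(\omega)=\frac{\sqrt{\Delta^2+\omega^2}}{v}. \tag{2.2}$$

The staggered bulk correlation is thus $(g/2\pi)K_0(r/\xi)$, with $\xi=v/\Delta$. For $D\neq0$ all parameters depend on the polarization $a$. Those written without a label refer to the light, in-plane magnons.

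Couple a spin $1/2$ to the field by $H_I=-\sum_a\eta_aS'^a\phi^a(0)$, where $\eta=\lambda\sqrt g$. We take the ground state to be a doublet, with a gap $E_1$ above it. Let ${\bf s}$ be the spin operator within the doublet, so that $S'^a$ projects onto $Z_as^a$. Expectation values are written as matrices in this space. The field equation gives, exactly,

$$\langle\phi^a(x)\rangle=\gamma_as^ae^{-x/\xi_a},\qquad \gamma_a=\frac{\eta_aZ_a}{2\Delta_a}. \tag{2.3}$$

The uniform magnetization depends on a transverse correlation function of the end spin. In the state $s^z=1/2$,

$$\langle TS'^x(\tau)S'^y(0)\rangle=\frac i2\,{\rm sgn}\,\tau\int d\rho(E)\,e^{-E|\tau|}. \tag{2.4}$$

Here $2\rho$ is the spectral measure of $S'^-|0\rangle$ minus that of $S'^+|0\rangle$. It follows that $\int|d\rho|\le1/2$. The other member of the doublet gives $\rho$ a weight $Z^2/2$ at $E=0$, and the remainder lies at $E\ge E_1$.

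Since $H_I$ is linear in $\boldsymbol\phi$, the function $\langle T\phi^x\phi^y\rangle$ is exactly $\eta^2$ times Eq. (2.4), convolved with two propagators. The Fourier transform of Eq. (2.4) is $-\int d\rho\,\omega/(\omega^2+E^2)$. Using $\partial_t=i\partial_\tau$ we have

$$\langle l^z(x)\rangle=-\frac{2i}{v}\,\partial_\tau\langle T\phi^x(x,\tau)\phi^y(x,0)\rangle\Big|_{\tau=0}
=\frac{2\eta^2}{v}\int\frac{d\omega}{2\pi}\,{\cal G}(x,\omega)^2\int d\rho(E)\frac{\omega^2}{\omega^2+E^2}. \tag{2.5}$$

At large $x$ the integral is confined to $\omega^2\lesssim\Delta^2\xi/x$. The states with $E\geq E_1$ supply a factor of at most $\omega^2/E_1^2$, and so contribute $O(x^{-3/2}e^{-2x/\xi})$. The weight at $E=0$ has no such factor. Hence

$$\langle l^z(x)\rangle=\gamma^2s^z\,\frac{e^{-2x/\xi}}{\sqrt{\pi\xi x}}\,\left[1+O(1/x)\right]. \tag{2.6}$$

This has the power and the sign seen in the DMRG data. It arises because $s^x$ and $s^y$ do not commute, and it is lost if the end spin is replaced by its expectation value, as in Ref. [7].

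## III. End Effects in Interacting Chains

We now allow arbitrary short range interactions that preserve the symmetries of Eq. (1.1). As in the boundary state formalism [13,18], we regard $x$ as the direction of propagation and $\tau$ as a coordinate. The end is then an initial state that emits magnons, each decaying as $e^{-\kappa(\omega)x}$. We make two assumptions.

(i) The half-infinite chain has a single ground multiplet of spin $s$, with a gap above it.

(ii) The slowest staggered contributions come from single magnons. The slowest uniform contribution to $S^z$ comes from a pair of light magnons, antisymmetric in spin. This pair has a regular threshold, with no bound state and no zero energy resonance.

Only the vicinity of $\omega=0$ will matter. On the lattice we therefore define $\Delta$ by $\kappa=\xi^{-1}(1+\omega^2/2\Delta^2+\cdots)$ and set $v=\xi\Delta$. The difference from the true gap is neglected in the numerical comparisons.

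The end is invariant under translations in $\tau$, so it can emit a single magnon only at $\omega=0$. The form (2.3) thus holds asymptotically and defines $\gamma_a$.

On a time circle of length $\beta$, the matrix element of $\phi$ for this magnon is $(2\Delta\beta)^{-1/2}$. Its overlap with the end is therefore $(2\Delta\beta)^{1/2}\gamma s^a$. At the far end the overlap has an additional sign $(-1)^{L-1}$. The product of the two overlaps and $e^{-\ell/\xi}$ is the leading correction to the logarithm of the partition function. This gives

$$H_{\rm eff}=(-1)^L\sum_a2\Delta_a\gamma_a^2\,s_1^as_L^a\,e^{-\ell/\xi_a}, \tag{3.1}$$

which is the matrix version of a known result for structureless boundaries [18].

We next turn to two magnons. By (i), only the ground multiplet survives between operators that are far apart in time. To order $e^{-2x/\xi}$,

$$\langle T\phi^b(x,\tau)\phi^a(x,0)\rangle\to\gamma^2s^bs^a\,e^{-2x/\xi},\qquad\tau\to+\infty, \tag{3.2}$$

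and the limit is approached exponentially fast. Let $A(x,\tau)$ be the antisymmetric part of the $xy$ component. It tends to $\frac i2\gamma^2s^z\,{\rm sgn}\,\tau\,e^{-2x/\xi}$.

Expand its two magnon part in scattering states with frequencies $\pm\omega$:

$$A=i\int_0^\infty d\omega\,c(\omega)u_\omega(\tau)e^{-2\kappa(\omega)x},\qquad u_\omega(\tau)\to{\rm sgn}\,\tau\,\sin[\omega|\tau|+\delta(\omega)]. \tag{3.3}$$

At a regular threshold, $\delta(\omega)$ and the matrix elements of local operators are odd and analytic at $\omega=0$. The coefficient $c(\omega)$ is $2/\pi$ times the overlap of the emitted amplitude with $u_\omega$ on $\tau>0$. The constant tail contributes through $\int_0^\infty\sin(\omega\tau+\delta)\,d\tau=\cos\delta/\omega$, while the decaying part is $O(\omega)$. Thus

$$c(\omega)=\frac{\gamma^2s^z}{\pi\omega}+O(\omega), \tag{3.4}$$

whatever the interactions.

For free bosons $u_\omega=\sin\omega\tau$, and by Eq. (2.5) the operator $l^z$ replaces $iu_\omega$ by $2\omega/v$. In general this matrix element is $2\zeta\omega/v+O(\omega^3)$, which defines a bulk constant $\zeta$. The Gaussian integral over $\omega$ now gives the uniform part of the profile,

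$$\langle S_i^z\rangle_u=\zeta\gamma^2s^z\,\frac{e^{-2x/\xi}}{\sqrt{\pi\xi x}}\,[1+O(1/x)]. \tag{3.5}$$

The same matrix element occurs twice in the uniform bulk correlation. The free result [7] is $-K_0(r/\xi)K_1(r/\xi)/(2\pi^2\xi r)$, so that in general

$$\langle S_i^zS_{i+r}^z\rangle_u=-\zeta^2\,\frac{e^{-2r/\xi}}{4\pi r^2}\,[1+O(1/r)]. \tag{3.6}$$

For $S=1$ and $D>0$, Eq. (3.1) gives a splitting $\Delta\gamma^2e^{-\ell/\xi}$ between the ground state and the lowest state with $S^z_T=1$. Write this splitting as $C_Ee^{-\ell/\xi}$. Write Eq. (3.5), for $s^z=1/2$, as $C_ex^{-1/2}e^{-2x/\xi}$, and Eq. (3.6) as $-C_br^{-2}e^{-2r/\xi}$. Eliminating $\gamma$ and $\zeta$, we obtain

$$|C_e|=\frac{C_E}{\Delta}\sqrt{\frac{C_b}{\xi}}. \tag{3.7}$$

For $D=0$ the right hand side is halved.

The Majorana model [9] violates (ii). Its antisymmetric channel has $\delta(0)=\pi/2$, which is a zero energy resonance. This is why it gives a pure exponential in place of Eq. (3.5).

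Consider now correlations with the first spin, for $s=1/2$. Let $S_1^a$ project onto $Z'_as^a$. The one magnon amplitude tends to a constant at large $|\tau|$, and this constant propagates as a pure exponential. The rest of the amplitude is localized in $\tau$ and spreads. Therefore

$$\langle S_1^aS_i^a\rangle_c=(-1)^{i-1}\sqrt{g_a}\,\gamma_aZ'_a\left[\langle(s^a)^2\rangle-\langle s^a\rangle^2\right]e^{-x/\xi_a}+O(x^{-1/2}e^{-x/\xi_a}) \tag{3.8}$$

for the staggered part. In the state $s^z=1/2$ the bracket is $1/4$ for $a=x$ and zero for $a=z$. This is why SA found the pure exponential in the first case only.

For the uniform part, let $m=\langle S_1^z\rangle$. A pair emitted at times $\tau_1$ and $\tau_2$ has an amplitude proportional to ${\rm sgn}(\tau_1-\tau_2)$, and the end spin is reversed between these times. Inserting $S_1^z$ at time zero multiplies the amplitude by $m$ if $\tau_1\tau_2>0$ and by $-m$ otherwise. The connected part is thus obtained by the replacement

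$${\rm sgn}(\tau_1-\tau_2)\to-m\,({\rm sgn}\,\tau_1-{\rm sgn}\,\tau_2).$$

This is accurate except within $O(1/\Delta)$ of the discontinuities.

Over a distance $x$, each magnon spreads with a normalized Gaussian $P(\tau)$ of variance $x/(\xi\Delta^2)$. The phase shift at the relevant frequencies is $O(x^{-1/2})$. To leading order the pair therefore propagates freely, and $l^z$ acts as a constant times $\partial_{\tau_1}-\partial_{\tau_2}$. The two amplitudes above then give $4\int P^2d\tau$ and $-4mP(0)$. Since $P(0)=\sqrt2\int P^2d\tau$, we find

$$\langle S_1^zS_i^z\rangle_{c,u}=-\sqrt2\,\langle S_1^z\rangle\,\langle S_i^z\rangle_u\,[1+O(x^{-1/2})]. \tag{3.9}$$

We can compare these results with the data of Ref. [7] at $D=0.18$. There $C_E=0.27$, $\Delta=0.2998$ and $\xi=8.35$, so that $\gamma^2=0.90$ and $C_e=0.088\,\zeta$. The tabulated bulk correlations give $\zeta\approx1.3$ to $1.5$, increasing slowly with distance (see the Appendix). We therefore expect $C_e\approx0.11$ to $0.13$. The fitted value is $0.133(4)$.

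The fitted amplitude of the connected function is $-0.081(1)$. It has the power and sign required by Eq. (3.9) and corresponds to $\langle S_1^z\rangle=0.43$. SA do not quote this quantity, but $0.43$ lies between their staggered amplitude, $0.38$, and the isotropic value, $0.53$ [19].

## IV. Reflection Matrix

We now calculate $\gamma$ for the isotropic chain. On a half-line, the topological term of the NL$\sigma$ model reduces to a Berry phase at the end [4]. The action is

$$\frac1{2g_0}\int dt\int_0^\infty dx\left[\frac1v(\partial_t{\bf n})^2-v(\partial_x{\bf n})^2\right]+s\int dt\,{\bf A}({\bf n})\cdot\partial_t{\bf n}\Big|_{x=0}. \tag{4.1}$$

Here ${\bf n}^2=1$, and ${\bf A}$ is a monopole potential of flux $4\pi$. The symmetries are rotations and time reversal, $(t,{\bf n})\to(-t,-{\bf n})$.

The boundary condition is $v\partial_x{\bf n}=\pm g_0s\,{\bf n}\times\partial_t{\bf n}$. Together with the equation of motion, it eliminates all $x$ derivatives from boundary operators. A scalar boundary operator is then built from scalar products of ${\bf n},\dot{\bf n},\ddot{\bf n},\dots$ and at most one triple product.

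The lowest nonconstant operator that is even under time reversal is $\dot{\bf n}^2$. It is irrelevant, and it is proportional to the energy density, so to first order it only shifts $x_0$. The scaling limit therefore has no adjustable boundary coupling.

The only odd operators with at most four derivatives are

$$\dot{\bf n}\cdot\ddot{\bf n}=\tfrac12\partial_t\,\dot{\bf n}^2,\qquad {\bf n}\cdot(\dot{\bf n}\times\partial_t^3{\bf n})=\partial_t[{\bf n}\cdot(\dot{\bf n}\times\ddot{\bf n})]. \tag{4.2}$$

The bulk theory has a conserved density of dimension four that is even under time reversal [20]. Its flux is odd, so at the boundary the flux must be a total time derivative. This is the integrability criterion of Ghoshal and Zamolodchikov [13]. The counting argument used for the free boundary [14] thus extends to every $s$.

We accordingly take the reflection to be elastic and factorized. We also assume that the end has no bound states other than its ground multiplet.

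A magnon of rapidity $\theta$ has energy $\Delta\cosh\theta$. The bulk scattering amplitudes for total spin $I$ are [21]

$$\sigma_0=\frac{\theta+2\pi i}{\theta-2\pi i},\qquad\sigma_2=\frac{\theta-i\pi}{\theta+i\pi},\qquad\sigma_1=\sigma_0\sigma_2. \tag{4.3}$$

Let $\check S$ be the two magnon operator with eigenvalues $(-1)^I\sigma_I$. Since $\check S(0)=-1$, all three thresholds are regular.

The amplitude for reflection from polarization $a$ to $b$ is a matrix in the end multiplet,

$$R^{ba}=R_0\,\delta_{ab}+iR_1\,\epsilon_{bac}s^c+R_2\left[\tfrac12\{s^a,s^b\}-\tfrac13s(s+1)\delta_{ab}\right]. \tag{4.4}$$

Its eigenvalues for total spin $j=s+1,\,s,\,s-1$ are denoted $r_j$. In these channels $i\epsilon_{bac}s^c$ equals $-s,\,1,\,s+1$, and $s^bs^a$ equals $0,\,s(s+1),\,0$.

The bootstrap conditions [13] are unitarity, $R(\theta)R(-\theta)=1$, crossing,

$$R_I(i\pi/2-\vartheta)=(-1)^I\sigma_I(2\vartheta)\,R_I(i\pi/2+\vartheta), \tag{4.5}$$

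and the reflection equation,

$$\check S(\theta_-)R(\theta_1)\check S(\theta_+)R(\theta_2)=R(\theta_2)\check S(\theta_+)R(\theta_1)\check S(\theta_-),\qquad\theta_\pm=\theta_1\pm\theta_2. \tag{4.6}$$

The end spin supplies one further condition. The pair amplitude in the boundary state is $R(i\pi/2-\vartheta)$ [13,18]. For $\tau\gg1/\Delta$, the two magnon term of the left hand side of Eq. (3.2) is therefore

$${\rm P}\!\int\frac{d\vartheta}{4\pi}\,R^{ba}(i\pi/2-\vartheta)\,e^{i\tau\Delta\sinh\vartheta-2x\cosh\vartheta/\xi}. \tag{4.7}$$

The normalization may be checked on a free field with $R=1$, for which this is the image term. There is no separate contribution at $\vartheta=0$, because the scattering states vanish at a regular threshold.

Only a pole at $\vartheta=0$ can give a nonzero limit as $\tau\to\infty$. Using ${\rm P}\!\int d\vartheta\,e^{i\tau\Delta\vartheta}/\vartheta=i\pi$ and comparing with Eq. (3.2), we obtain

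$$R^{ba}(\theta)\simeq\frac{4i\gamma^2\,s^bs^a}{\theta-i\pi/2}. \tag{4.8}$$

This generalizes the known relation for a structureless boundary [18]. It shows that **the pole occurs in the channel $j=s$ only**.

To solve Eq. (4.6), consider the states of two magnons and the end with total spin and $S^z_T$ both equal to $s+1$. They form a two dimensional space. Let $e_1,e_2,e_0$ be the normalized states obtained from the fully polarized one by lowering the inner magnon, the outer magnon or the end spin.

In this space $\check S\propto1+\alpha\Pi$ and $R\propto1+\mu\Pi'$. Here $\Pi$ projects on $(e_1-e_2)/\sqrt2$ and $\Pi'$ on $(\sqrt s\,e_1-e_0)/\sqrt{s+1}$, and

$$\frac1\alpha=\frac{i\pi}\theta-\frac12,\qquad\mu=\frac{r_s}{r_{s+1}}-1,\qquad\Pi\Pi'\Pi=q\,\Pi,\qquad q=\frac{s}{2(s+1)}.$$

The two sides of Eq. (4.6) differ by a multiple of $[\Pi,\Pi']$. Its coefficient vanishes when

$$\alpha_-\mu_1+\alpha_-\mu_2+\alpha_+\mu_2-\alpha_+\mu_1+\alpha_-\mu_2(\mu_1+\alpha_+)+q\,\alpha_-\alpha_+\mu_1\mu_2=0.$$

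Divide by $\alpha_-\alpha_+\mu_1\mu_2$ and set $f(\theta)=\theta(1/\mu+1/2)$. The variables separate:

$$f(\theta_1)-f(\theta_2)=\frac{\theta_1^2-\theta_2^2}{4\pi i(s+1)}.$$

The general solution with $\mu\ne0$ is therefore

$$\frac{r_s}{r_{s+1}}=\frac{\theta^2+2\pi i(s+1)\theta+C}{\theta^2-2\pi i(s+1)\theta+C}. \tag{4.9}$$

We require $\gamma\neq0$. By Eq. (4.8) the ratio must then have a pole at $i\pi/2$, which fixes $C=-\pi^2(s+3/4)$. For $s=1/2$ there is no other channel.

For $s\ge1$, crossing fixes the remaining ratio. Equation (4.9) at $i\pi/2-\vartheta$ confines the three eigenvalues to a plane. The same equation at $i\pi/2+\vartheta$, combined with Eq. (4.5), confines them to a second plane. To see that the planes differ, let $\vartheta\to\infty$. Then Eq. (4.9) becomes $r_s=r_{s+1}$, and crossing becomes the transposition $a\leftrightarrow b$. The projector on $j=s-1$ lies in the first plane, but its transpose has

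$$r_s-r_{s+1}=-\frac{(s+1)(2s-1)}{s(2s+1)}\neq0.$$

Hence $R$ is unique up to a scalar factor.

The solution, with $b=\pi(S+1/2)$, is

$$\boxed{\begin{aligned}
r_{s+1}&=\frac{\theta-ib}{\theta+ib},\qquad\qquad r_{s-1}=\frac{\theta+ib+i\pi}{\theta-ib-i\pi},\\[4pt]
r_s&=\frac{\theta-ib}{\theta+ib}\;\frac{\theta+ib+i\pi}{\theta-ib-i\pi}\;\frac{\theta+i\pi/2}{\theta-i\pi/2}.
\end{aligned}} \tag{4.10}$$

We now verify all the conditions. Unitarity is evident.

For the reflection equation, let ${\cal L}(\theta)$ be the rational Yang–Baxter matrix for spins $1$ and $s$. Its eigenvalues obey ${\cal L}_{j-1}/{\cal L}_j=(\theta+i\pi j)/(\theta-i\pi j)$ [22]. Any scalar multiple of ${\cal L}(\theta-\theta_0){\cal L}(\theta+\theta_0)$ solves Eq. (4.6) in all sectors [16]. Equation (4.10) is of this form, with $\theta_0=i\pi(s+1/2)$.

For crossing, put $\theta=i\pi(p+1/2)$ and $N=S+1$. The components of Eq. (4.10) are

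$$R_0=\frac{(p-1)\left[p^2+\frac13(N^2-1)\right]}{p(p^2-N^2)},\qquad R_1=\frac{2(2p+1)(p-1)}{p(p^2-N^2)},\qquad R_2=\frac{-4(2p+1)}{p(p^2-N^2)}. \tag{4.11}$$

The ratios $R_I(p)/R_I(-p)$ are

$$\frac{p-1}{p+1},\qquad-\frac{(p-1)(2p+1)}{(p+1)(2p-1)},\qquad\frac{2p+1}{2p-1}.$$

These equal $(-1)^I\sigma_I(-2\pi ip)$, as Eq. (4.5) requires.

The only pole in the strip $0\le{\rm Im}\,\theta\le\pi/2$ is at $p=0$, where $R^{ba}\simeq4s^bs^a/(N^2p)$. Comparison with Eq. (4.8) gives

$$\boxed{\;\gamma=\frac{\sqrt\pi}{S+1}\;} \tag{4.12}$$

The sign is fixed by the alignment of ${\bf s}$ with ${\bf n}(0)$.

At $S=0$, Eq. (4.10) reduces to $(\theta-i\pi/2)/(\theta+i\pi/2)$. As $S\to\infty$, the transverse amplitudes tend to $-1$ and the longitudinal one to $(\theta+i\pi/2)/(\theta-i\pi/2)$. These limits are the amplitudes for free and fixed boundaries [14].

## V. Boundary Energy in a Magnetic Field

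In a strong field $h$, the ground state energy can be found both from the action and from the scattering data. This test is standard in the bulk [23]. We apply it to the energy $E_b$ of one end, setting $v=1$.

For $h\gg\Delta$ the running coupling $g_h\simeq2\pi/\ln(h/\Delta)$ is small. With $n^z=\sin\chi$, the static energy relative to the bulk is

$$\frac1{2g_h}\int_0^\infty dx\,(\chi'^2+h^2\sin^2\chi)-hs\sin\chi(0).$$

Its minimum has $\chi'=-h\sin\chi$ and $\tan\chi(0)=sg_h$. Thus

$$E_b=\frac h{g_h}\left(1-\sqrt{1+s^2g_h^2}\right). \tag{5.1}$$

This is the leading term when $sg_h$ is of order one.

At fixed $s$ we must add the zero point energy of $n^z$. To lowest order this field has mass $h$ and obeys a Neumann condition, which gives $h/8$ per end. Each further loop costs a factor $g_h$, and $E_b$ is even in $s$. Hence

$$E_b/h=\tfrac18-\left(\tfrac12s^2+{\rm const}\right)g_h+\cdots, \tag{5.2}$$

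where the constant is independent of $s$.

In the scattering description, the ground state contains magnons with $S^z=1$, and both end spins are polarized. The rapidities $\theta_j>0$ satisfy

$$e^{2i\ell\Delta\sinh\theta_j}\,r_{s+1}(\theta_j)^2\prod_{k\ne j}\sigma_2(\theta_j-\theta_k)\,\sigma_2(\theta_j+\theta_k)=1.$$

Let $P_y(\theta)=y/[\pi(\theta^2+y^2)]$. Taking the logarithm and differentiating, we find that the density $\nu$ of the points $\pm\theta_j$ obeys

$$\nu-P_\pi*\nu=\frac{\ell\Delta}\pi\cosh\theta+2P_b-P_{\pi/2}-\delta(\theta)$$

on an interval $[-B,B]$. The last two terms remove the factor with $k=j$ and the root at $\theta=0$.

The energy is $\frac12\int\nu\,(\Delta\cosh\theta-h)\,d\theta-2hs$. Introduce the function $\varepsilon$ on the same interval by

$$\varepsilon-P_\pi*\varepsilon=h-\Delta\cosh\theta,\qquad\varepsilon(\pm B)=0,$$

and let $U(y)=\int P_y\,\varepsilon\,d\theta$. Because the kernel is symmetric, the energy per end is

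$$E_b=-hs-\tfrac14\left[2U(b)-U(\pi/2)-U(0)\right]. \tag{5.3}$$

For $h\gg\Delta$ we have $B\simeq\ln(h/\Delta)\simeq2\pi/g_h$. Away from the ends of the interval, $1-P_\pi$ acts as $\pi|\partial_\theta|$. To leading order in $B$, therefore,

$$\varepsilon=\frac h\pi\sqrt{B^2-\theta^2},\qquad U(y)=\frac h\pi\left(\sqrt{B^2+y^2}-y\right).$$

When $b\simeq2\pi s$ is of order $B$, Eq. (5.3) becomes $(h/2\pi)\left(B-\sqrt{B^2+4\pi^2s^2}\right)$. This reproduces the whole function (5.1).

At fixed $b$ we expand $U$ to second order in $y$, with $U''(0)\simeq h/\pi B$. The integral equation at $\theta=0$ reads $U(0)-U(\pi)=h-\Delta\simeq h$, which determines $U'(0)$. We obtain

$$\frac{E_b}h=-s+\frac b{2\pi}-\frac18-\frac1{4\pi B}\left[\left(b-\frac\pi2\right)^2-\frac{\pi^2}8\right]+\cdots. \tag{5.4}$$

The constant term agrees with Eq. (5.2) if and only if $b=\pi(2s+1/2)$, the value found in Section IV. With this value the coefficient of $s^2g_h$ agrees as well.

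The same calculation fixes the scalar factor left open in Section IV. Such a factor satisfies $\Phi(\theta)\Phi(-\theta)=1$ and $\Phi(i\pi-\theta)=\Phi(\theta)$. Without further bound states, and with the usual boundedness in the physical strip, it has the form

$$\Phi=\pm e^{ia_0\sinh\theta}\prod_k\frac{\sinh\theta-ia_k}{\sinh\theta+ia_k},\qquad{\rm Re}\,a_k>0.$$

The exponential is a shift of $x_0$. Each factor in the product advances the phase by $2\pi$, and so adds $-\varepsilon(0)/2\simeq-h/g_h$ to $E_b$. Equation (5.2) has no such term, so the product is empty. The overall sign is fixed by $\gamma^2>0$.

## VI. Energy Gaps and Magnetization Profile

Inserting Eq. (4.12) into Eqs. (2.3) and (3.1), we obtain the staggered profile and the exchange between the ends:

$$\langle{\bf S}_i\rangle_{\rm st}\simeq(-1)^{i-1}\frac{\sqrt{\pi g}}{S+1}\;{\bf s}\;e^{-x/\xi}, \tag{6.1}$$

$$H_{\rm eff}\simeq(-1)^L\frac{2\pi\Delta}{(S+1)^2}\,e^{-\ell/\xi}\;{\bf s}_1\cdot{\bf s}_L. \tag{6.2}$$

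For $S=1$ the singlet–triplet splitting is thus $(\pi/2)\Delta e^{-\ell/\xi}$.

The two magnon term of the uniform profile can be found at all $x$. The form factor of ${\bf l}$ is the free one multiplied by [24]

$$F(\theta)=\frac{\pi^2}8\,\frac{1+i\theta/\pi}{1+i\theta/2\pi}\,\frac{\tanh(\theta/2)}{\theta/2},$$

so that $\zeta=\pi^2/8$. Applying the derivative in Eq. (2.5) to Eq. (4.7) gives the free expression. Including $F$, we have

$$\langle{\bf l}(x)\rangle=\frac{\bf s}{2\pi\xi}\int d\vartheta\,\sinh\vartheta\;iR_1(i\pi/2-\vartheta)\,F(-2\vartheta)\,e^{-2x\cosh\vartheta/\xi}.$$

From Eq. (4.11),

$$iR_1(i\pi/2-\vartheta)=\frac{4\pi(\vartheta-i\pi/2)(\vartheta+i\pi)}{\vartheta(\vartheta^2+\pi^2N^2)}.$$

The phases of $R_1$ and $F$ cancel, as crossing requires, and we find

$$\langle{\bf l}(x)\rangle=\frac{\pi^2\,{\bf s}}{2\xi}\int_{-\infty}^\infty d\vartheta\;\frac{\vartheta^2+\pi^2/4}{\vartheta^2+\pi^2(S+1)^2}\;\frac{\sinh^2\vartheta}{\vartheta^2\cosh\vartheta}\;e^{-2x\cosh\vartheta/\xi}. \tag{6.3}$$

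The corrections involve at least four magnons. At large $x$, Eq. (6.3) reduces to Eq. (3.5) with $\zeta\gamma^2=\pi^3/[8(S+1)^2]$.

The lowest state of total spin $S+1$ contains one magnon and involves only $r_{s+1}$. Its rapidity obeys $(\ell/\xi)\sinh\theta+2\arctan(\theta/b)=\pi$. For a long chain the gap is therefore

$$\Delta(L)\simeq\Delta+\frac{\pi^2v^2}{2\Delta(L-2a_b)^2},\qquad a_b=\frac12-x_0-\frac{2\xi}{\pi(2S+1)}, \tag{6.4}$$

where $a_b$ is the boundary scattering length.

For the isotropic $S=1$ chain, SA found $g=1.256$, $\xi=6.03$ and $\Delta=0.4105$. With the end placed at the first site, Eq. (6.1) predicts a staggered amplitude $\sqrt{\pi g}/4=0.497$. Their fitted amplitude is $0.486(1)$. The difference corresponds to $x_0=0.13$, a small fraction of a lattice spacing.

With this $x_0$ there is no freedom left. Equation (6.2) gives a splitting $0.618\,e^{-(L-1)/6.03}$. The fit of SA is $0.592\,e^{-(L-1)/6.07}$, and the two expressions agree within 3% for $20\le L\le60$. Equation (6.4) gives $a_b=-0.91$, while Lou *et al.* [10] found $a_b\approx-1$. The first comparison tests the general relation (3.1). The second tests the reflection matrix itself.

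## VII. Discussion

The end of an isotropic Haldane chain is universal in the scaling limit, and its leading lattice correction is a shift of the origin. We collect the resulting constants, with the exchange in units of $\Delta e^{-\ell/\xi}$ and the extra box length defined as $L-2a_b-\ell$.

| | general $S$ | $S=1$ | $S=2$ |
|---|---|---|---|
| one magnon coupling $\gamma$ | $\sqrt\pi/(S+1)$ | $0.886$ | $0.591$ |
| end-to-end exchange | $2\pi/(S+1)^2$ | $1.571$ | $0.698$ |
| extra box length$/\xi$ | $4/[\pi(2S+1)]$ | $0.424$ | $0.255$ |

The three discrepancies of Ref. [7] all come from the quantum nature of the end spin. Equations (3.5), (3.8) and (3.9) resolve them, and these equations remain valid with single ion anisotropy.

The results are not theorems about the lattice Hamiltonian. Section II is exact in the coupling, given a gapped ground doublet. Section III rests on assumptions (i) and (ii). Sections IV–VI rest on the usual bootstrap assumptions: integrability, supported by the counting argument, and the absence of further boundary bound states. Section V tests their consequence against the action for every $S$.

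For $S=1$ the correlation length is only six sites. The NL$\sigma$ model overestimates the bulk scattering length there by a factor of almost two [10,11], so the close agreement in Section VI may be partly fortuitous.

The $S=2$ chain, with $\Delta=0.0892$ and $\xi\approx49$ [12,25], offers a sharper test, since $x_0$ is then much less important. We predict an exchange $0.062\,e^{-\ell/\xi}$ and an extra box length of about $12.5$ sites. The two magnon profile (6.3) could be checked in the same calculation.

## Appendix: Uniform Part of the Bulk Correlations

Table I of Ref. [7] lists $C_r=\langle S^z_{50}S^z_{50-r}\rangle$ for $D=0.18$. Write $C_r=(-1)^rw_r+u_r$, with $w_r$ and $u_r$ smooth and $|u_r|\ll w_r$. The centered fourth difference of $\ln|C_r|$ is then approximately $16(-1)^ru_r/w_r$. The table compares the resulting $u_r$ with the free boson value for $\xi=8.345$.

| $r$ | fourth difference | $u_r$ | free boson | ratio |
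|---|---|---|---|---|
| 10 | $-0.203$ | $-1.35\times10^{-4}$ | $-8.4\times10^{-5}$ | 1.6 |
| 20 | $-0.111$ | $-3.5\times10^{-6}$ | $-1.8\times10^{-6}$ | 2.0 |
| 30 | $-0.098$ | $-1.6\times10^{-7}$ | $-7.1\times10^{-8}$ | 2.2 |

By Eq. (3.6) the ratio tends to $\zeta^2$. It has not fully converged at these distances, which is why a range is quoted for $\zeta$ in Section III.
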